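\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\Sch{{\cal S}}
\def\Dy{{\cal D}}
\def\En{{\cal E}}
\def\bs{\boldsymbol\sigma}
\def\bt{\boldsymbol\tau}
\def\bp{\boldsymbol\pi}
\def\inv{\operatorname{inv}}
\def\Mult#1#2#3{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}

\begin{document}

\title{A proof of the homological knots--quivers\\
correspondence for torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the symmetrically coloured HOMFLY-PT homology of every
positive torus knot is enumerated by the fermionic sum of an explicit
quiver, whose vertices are the generators of the uncoloured homology.
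\end{abstract}

\section{Introduction}

Let $K$ be a knot, and $P_r(A,Q)$ its reduced HOMFLY-PT polynomial in
zero framing, coloured by the $r$-th symmetric power $S^r$. Write
$\sum_i A^{a_i}Q^{q_i}T^{t_i}$ for the Poincar\'e polynomial of the
reduced uncoloured HOMFLY-PT homology of $K$, with one term for each
generator\footnote{The homology is constructed in \cite{KR}. Our
gradings are those of \cite{DGR,KRSS}.}. Kucharski, Reineke,
Sto\v si\'c and Su{\l}kowski \cite[Conjectures 4.1 and 4.2]{KRSS}
predicted that there is a symmetric integer matrix $C$, indexed by these
generators and with $C_{ii}=t_i$, such that for every $r$
\begin{equation}
P_r(A,Q)=\sum_{|d|=r}(-Q)^{d^tCd}\Mult{r}{d}{Q^2}
\prod_i\big(A^{a_i}Q^{q_i-t_i}\big)^{d_i}.
\label{conj}
\end{equation}
The bracket is a Gaussian multinomial, and $C$ is read as the adjacency
matrix of a quiver. We establish this for all positive torus knots
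$T(m,n)$.

\subsection{Quiver identities}

\subsubsection{Polynomial and homological identities}
In its weak form the conjecture asks only for some sum of the shape
(\ref{conj}), of any size and with cancellations allowed. Such sums were
constructed for rational and arborescent links in \cite{SW1,SW2}; see
also \cite{Hig}. The {\em homological} form stated above ties the
vertices and their degrees to the homology. It is not expected to hold
for every knot, as the analysis of $9_{42}$ in \cite{EKL} indicates.

Among torus knots, \cite{KRSS} treats those with two strands and cases
with three. We give $C$ in closed form for all coprime $m$ and $n$. We
also lift (\ref{conj}) from Euler characteristics to the Poincar\'e
polynomials of coloured homology.

\subsubsection{$q$-series identities}
Panfil, Sto\v si\'c and Su{\l}kowski \cite{PSS} proposed that the area
generating function of lattice paths under a line of rational slope is a
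ratio of two quiver series, the quiver having $\binom{m+n}{m}/(m+n)$
vertices. We deduce this for every slope by combining our result with a
theorem of Huang, Lau and Ono \cite{HLO}. The same argument gives
Rogers--Ramanujan type identities for the algebras $W_m$ in which no
Gaussian polynomials occur.

\subsection{Two ways to count}

\subsubsection{Counting by recursion}
Hogancamp and Mellit \cite{HM} computed the coloured homology of torus
knots by a recursion on binary words. Gorsky, Mazin and Vazirani
\cite{GMV} solved it in terms of sets of integers stable under addition.
In colour $r$ the answer is a sum over words of $r$ lattice paths. The
weight of a word depends on the order of its letters in a complicated
way, and the rearrangements of a given word do not in general add up to
a Gaussian multinomial.

\subsubsection{Counting by sectors}
We use the method by which Foda, Okado and Warnaar \cite{FOW} counted
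restricted Ferrers graphs. They cut their set into sectors, each
consisting of one {\em parent} and its {\em descendants}. The parent
supplies a quadratic exponent, and the descendants supply Gaussian
polynomials. Here the parents are the sorted words. The main task is to
find the sectors, since these are not the rearrangement classes.

\subsection{Outline of proof}
\begin{enumerate}
\item We write the reduced coloured Poincar\'e polynomial as a sum over
words of Schr\"oder diagrams, weighted by an energy.
\item We order the diagrams, and compute the energy of a sorted word.
This gives the matrix $C$.
\item We encode a word, cell by cell, in two different ways. Passing
from one code to the other defines the sectors.
\item We show that the part of the energy which depends on the order of
the letters counts the inversions of the first code.
\item The inversions of the second code then show that each sector is
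generated by a Gaussian multinomial.
\end{enumerate}

\subsection{Plan of paper}
\S 2 recalls the recursion of \cite{HM}, and \S 3 solves it in terms of
Schr\"oder diagrams. Parents are defined in \S 4 and descendants in
\S 5. The sum over a sector is evaluated in \S 6. In \S 7 we treat
characters and lattice paths. The main theorem and its corollaries are
collected in \S 8.

\section{Coloured homology}
In this section we fix notation and state the result from knot homology
that we need.

\subsection{Notation}
Throughout, $m,n\ge2$ are coprime, $\N=\{0,1,2,\ldots\}$, and
$$
\delta=\tfrac12(m-1)(n-1),\qquad f=mn-m-n .
$$
Put $(q)_k=\prod_{i=1}^k(1-q^i)$. For a vector $d$ of nonnegative
integers with sum $|d|=r$, put
$\Mult{r}{d}{q}=(q)_r/\prod_i(q)_{d_i}$. For a word $u$ in an ordered
alphabet, $\inv u$ is the number of pairs $c<c'$ with $u_c>u_{c'}$. By
MacMahon's theorem \cite[Chapter 3]{Andrews}, $\Mult{r}{d}{q}$ is the
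sum of $q^{\inv u}$ over the words in which the letter $i$ occurs $d_i$
times.

\subsection{The recursion}
For binary words $v,w$ with equally many ones, $p(v,w)$ satisfies
$p(\emptyset,\emptyset)=1$ and
\begin{equation}
\begin{aligned}
p(v1,w1)&=(q^{-k}+a)\,p(v,w),\\
p(v0,w1)&=p(v,1w),\\
p(v1,w0)&=p(1v,w),\\
p(v0,w0)&=q^k\,p(1v,1w)+s\,q^k\,p(0v,0w).
\end{aligned}
\label{rec}
\end{equation}
In the first and last line, $k$ is the number of ones in $v$. The
variables $(q,t,a)$ of \cite{HM} are our $(s,q^{-1},a)$. They are
related to the gradings of \S 1 by
\begin{equation}
s=Q^2,\qquad q=Q^2T^2,\qquad a=A^2T .
\label{dict}
\end{equation}

\begin{theorem}[Hogancamp--Mellit \cite{HM}]\label{THM}
Up to an overall monomial, the Poincar\'e series of the triply graded
$S^r$-coloured homology of $T(m,n)$ is
$$
p\big(1^r0^{r(m-1)},1^r0^{r(n-1)}\big)\prod_{k=0}^{r-1}\frac1{1-sq^k}.
$$
\end{theorem}
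For $r=1$ this is the homology of \cite{KR}. Its Euler characteristic,
at $T=-1$, is the unreduced coloured HOMFLY-PT invariant up to a
monomial. As usual, we reduce by dividing by the series of the unknot,
which is the case $m=n=1$.

\begin{definition}[reduced Poincar\'e polynomial]
$$
R_r(q,s,a)=
\frac{p\big(1^r0^{r(m-1)},1^r0^{r(n-1)}\big)}{\prod_{k=0}^{r-1}(q^{-k}+a)},
\qquad P_r(A,Q,T)=(A/Q)^{2\delta r}R_r .
$$
\end{definition}
Thus $P_1(A,Q,T)$ is the Poincar\'e polynomial of reduced homology,
normalized as in \cite{DGR}. We check in \S\ref{norm} that
$P_r(A,Q,-1)=P_r(A,Q)$, with no further monomial.

\section{Schr\"oder diagrams}
In this section we express $R_r$ as the generating function of words of
diagrams.

\subsection{Gaps and diagrams}
Let $\Gamma=m\N+n\N$, and call the elements of $G=\N\setminus\Gamma$
{\em gaps}. We use the following classical facts. There are $\delta$
gaps, and the largest is $f$. An integer $j$ lies outside $\Gamma$ if
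and only if $f-j\in\Gamma$. The gaps are the positive integers
$mn-xm-yn$ with $x,y\ge1$, and each has one such representation.

\begin{definition}[Schr\"oder diagram]
A diagram is a map $\sigma:\Z\to\{0,1,2\}$ such that
\begin{description}
\item[S1] $\sigma(j)=0$ for $j<0$, and $\sigma(0)=2$.
\item[S2] If $\sigma(j)>0$, then $\sigma(j+m)=\sigma(j+n)=2$.
\end{description}
The set of diagrams is $\Sch$. Those which omit the value $1$ form the
subset $\Dy$.
\end{definition}
A diagram equals $2$ on $\Gamma$, so it is determined by its values on
$G$. Place the gap $mn-xm-yn$ in the cell $(x,y)$. The cells with
$\sigma>0$ then form a Ferrers graph under the diagonal of a rectangle
with sides $n$ and $m$, and the value $1$ marks some of its corners.
Hence $\Dy$ is the set of rational Dyck paths, and
$|\Dy|=\binom{m+n}{m}/(m+n)$.

\begin{definition}[statistics of a diagram]
Let $\alpha(\sigma)$ and $\mu(\sigma)$ be the numbers of gaps at which
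$\sigma$ equals $0$ and $1$, respectively. Put
\begin{align*}
E(\sigma)&=\{j\in G:\sigma(j)<2\},\\
h_\sigma(j)&=\#\{i:\ j-m<i\le j,\ \sigma(i)>0,\ \sigma(i-n)=0\}.
\end{align*}
\end{definition}
If $\chi$ is the indicator function of $\sigma>0$, then
$h_\sigma(j)=\sum_{j-m<i\le j}(\chi(i)-\chi(i-n))$. Therefore
\begin{equation}
h_\sigma(j)-h_\sigma(j-1)=\chi(j)-\chi(j-m)-\chi(j-n)+\chi(j-m-n).
\label{dh}
\end{equation}
In particular, $h_\sigma$ is unchanged if $m$ and $n$ are interchanged.

The {\em empty diagram} $o$ is the one that vanishes on $G$. The
elements $i\in\Gamma$ with $i-n\notin\Gamma$ are $0,m,\ldots,(n-1)m$, so
\begin{equation}
h_o(j)=1\ \text{ for }0\le j<mn,\qquad h_o(j)=0\ \text{ otherwise}.
\label{ho}
\end{equation}

\subsection{Weighted words}
\begin{definition}[energy of a word]
For $\bs=(\sigma_1,\ldots,\sigma_r)\in\Sch^r$, put
$$
\lambda(j,c)=\sum_{c'<c}h_{\sigma_{c'}}(j)+\sum_{c'\ge c}h_{\sigma_{c'}}(j-1),
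\qquad
\En(\bs)=\sum_{c=1}^r\sum_{j\in E(\sigma_c)}\lambda(j,c).
$$
\end{definition}

The next statement is a variant of the solution of (\ref{rec}) given in
\cite{GMV}. We prove it in the reduced form that we need.

\begin{proposition}\label{Pwords}
$$
R_r=\sum_{\bs\in\Sch^r}q^{\En(\bs)}
\prod_{c=1}^r s^{\alpha(\sigma_c)}a^{\mu(\sigma_c)}.
$$
\end{proposition}
To prove this, we follow all branches of (\ref{rec}). Consider sets
$\Delta_1,\ldots,\Delta_r\subseteq\N$ which contain $0$ and are stable
under adding $m$ and $n$. Let $\chi_c$ be the indicator function of
$\Delta_c$. Since $h_\sigma$ depends only on the support of $\sigma$,
the numbers $\lambda(j,c)$ are defined for such a tuple.

Define letters $v(i,c)$ and $w(i,c)$ as follows. Both equal $\chi_c(i)$,
except that $v(i,c)$ is absent when $\chi_c(i-n)=1$, and $w(i,c)$ is
absent when $\chi_c(i-m)=1$. Order the pairs $(j,c)$ lexicographically
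and regard them as times. At time $(j,c)$, let
\begin{itemize}
\item $v$ consist of the letters $v(i,c')$ with
$(j-m,c)\le(i,c')<(j,c)$,
\item $w$ consist of the letters $w(i,c')$ with
$(j-n,c)\le(i,c')<(j,c)$,
\end{itemize}
each written from left to right in decreasing order of $(i,c')$. At time
$(1,1)$ these are the two words of Theorem~\ref{THM}. At time $(j,c)$
the word $v$ has $\lambda(j,c)$ ones. For large $j$ both words are
empty.

We compare time $(j,c)$ with the next time. If $\chi_c(j-m-n)=1$, the
letters $v(j-m,c)$, $w(j-n,c)$, $v(j,c)$ and $w(j,c)$ are all absent,
and the words do not change. Otherwise the last letters of $v$ and $w$
are $\chi_c(j-m)$ and $\chi_c(j-n)$, and they are removed. What is added
on the left depends on these two letters:
\begin{itemize}
\item For $(1,1)$, nothing is added.
\item For $(0,1)$, we have $\chi_c(j)=1$, and a one is added to $w$
only.
\item For $(1,0)$, we have $\chi_c(j)=1$, and a one is added to $v$
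only.
\item For $(0,0)$, the value $\chi_c(j)$ is unconstrained, and it is
added to both words.
\end{itemize}
These are the four lines of (\ref{rec}). Hence the branches of the
recursion correspond bijectively to the tuples
$(\Delta_1,\ldots,\Delta_r)$.

Call $(j,c)$ a {\em birth} if $j\ge1$, $j\in\Delta_c$ and
$j-m,j-n\notin\Delta_c$. A birth raises the number of ones from some $k$
to $k+1$, with weight $q^k$. The first line of (\ref{rec}) lowers it
from $k+1$ to $k$, with weight $q^{-k}+a$. No other step changes it. The
number starts at $r$ and ends at $0$. So the steps $k+1\to k$ outnumber
the steps $k\to k+1$ by one if $k<r$, and are equally many if $k\ge r$.
The unpaired steps give $\prod_{k<r}(q^{-k}+a)$, and each pair gives
$1+aq^k$. It follows that
\begin{equation}
R_r=\sum_{\Delta_1,\ldots,\Delta_r}\
\prod_{\substack{(j,c)\\ j\in G\setminus\Delta_c}}s\,q^{\lambda(j,c)}
\prod_{(j,c)\ \text{birth}}\big(1+a\,q^{\lambda(j,c)}\big).
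\label{births}
\end{equation}
Expand the second product. Put $\sigma_c(j)=1$ where the term
$aq^{\lambda(j,c)}$ is chosen, $\sigma_c=2$ on the rest of $\Delta_c$,
and $\sigma_c=0$ outside $\Delta_c$. Every word in $\Sch^r$ arises
exactly once, which proves the proposition.

\subsection{Normalization}\label{norm}
In (\ref{births}), each binary choice has the weights $sq^\lambda$ and
$1+aq^\lambda$. These add up to $1$ when $a=-s$, and then $R_r=1$.

Next let $a=-q^{-r}$. By (\ref{ho}), the first birth of any branch
occurs with $\lambda=r$, so it has weight zero. Only the branch with all
$\Delta_c=\Gamma$ remains, and $R_r=(sq^r)^{\delta r}$.

By (\ref{dict}), $P_r(A,Q,-1)$ therefore equals $1$ at $A=Q$ and at
$A=Q^{-r}$. So does $P_r(A,Q)$, because the colour becomes a
one-dimensional representation of $gl(1)$, or, after transposition, of
$gl(r)$. The only signed monomial equal to $1$ at both points is $1$.
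Hence $P_r(A,Q,-1)=P_r(A,Q)$.

\section{Parents}
We now order the diagrams and compute the energy of the sorted words.

\subsection{Building a diagram}
List the gaps $mn-xm-yn$ by increasing $y$, and for equal $y$ by
decreasing $x$. The words {\em before} and {\em after} will refer to
this list. If $j$ is a gap, then each of $j-m$ and $j+n$ is either not a
gap or comes before $j$.

\begin{definition}[free gap]
A diagram $\sigma$ is free at the gap $j$ if $\sigma(j-m)=0$ and
$\sigma(j+n)=2$.
\end{definition}

\begin{lemma}\label{Lbuild}
The diagrams are exactly the maps obtained by filling the gaps in the
listed order, as follows. The value at $j$ is $2$ if $\sigma(j-m)>0$,
it is $0$ if $\sigma(j+n)<2$, and it is arbitrary otherwise. The first
two cases never occur together.
\end{lemma}
Condition S2 links $j$ to $j\pm m$ and $j\pm n$. The integer $j-n$ is
negative or a later gap, and $j+m$ is in $\Gamma$ or a later gap. So
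neither restricts the choice at $j$. The links to $j-m$ and $j+n$ give
the stated rule. Finally, if $\sigma(j-m)>0$, then S2 for the values
already assigned gives $\sigma(j-m+n)=2$, and then $\sigma(j+n)=2$. This
proves the lemma.

We order $\Sch$ lexicographically. That is, $\sigma<\tau$ if
$\sigma(j)<\tau(j)$ at the first gap where they differ. The smallest
diagram is $o$.

\begin{definition}[parent associated to $d$]
For $d\in\N^{\Sch}$ with $|d|=r$, the parent $\bp(d)$ is the weakly
increasing word in which $\sigma$ occurs $d_\sigma$ times.
\end{definition}

\subsection{The energy of a parent}
\begin{definition}[adjacency matrix]\label{DC}
For $\sigma\le\tau$ in $\Sch$,
\begin{equation}
C_{\sigma\tau}=C_{\tau\sigma}=
\sum_{j\in E(\sigma)}h_\tau(j-1)+\sum_{j\in E(\tau)}h_\sigma(j).
\label{Cdef}
\end{equation}
\end{definition}
All entries are nonnegative integers. If $j\in E(\sigma)$, then $\sigma$
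vanishes at $j-m$, $j-n$ and $j-m-n$. By (\ref{dh}),
$h_\sigma(j)-h_\sigma(j-1)$ is then $1$ if $\sigma(j)=1$, and $0$ if
$\sigma(j)=0$. Hence
\begin{equation}
C_{\sigma\sigma}=\mu(\sigma)+2\sum_{j\in E(\sigma)}h_\sigma(j-1).
\label{diag}
\end{equation}

\begin{lemma}\label{Lparent}
$\En(\bp(d))=\frac12d^tCd-\frac12\sum_\sigma\mu(\sigma)d_\sigma$.
\end{lemma}
Indeed, in the definition of $\En$, two positions $c<c'$ of a parent
$\bp$ together contribute $C_{\pi_c\pi_{c'}}$. By (\ref{diag}), a single
position holding $\sigma$ contributes
$\frac12(C_{\sigma\sigma}-\mu(\sigma))$. Adding these gives the formula.

\begin{example}
For $(m,n)=(2,3)$ the only gap is $1$. The three diagrams have
$\sigma(1)=0,1,2$, and
$$
C=\begin{pmatrix}2&2&1\\2&3&1\\1&1&0\end{pmatrix}.
$$
Up to the order of its vertices, this is the trefoil quiver of
\cite{KRSS}.
\end{example}

\begin{example}\label{ex34}
For $(m,n)=(3,4)$ the list of gaps is $2,5,1$, and there are $11$
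diagrams. The five in $\Dy$ take the value $2$ on the sets of gaps
$\emptyset$, $\{5\}$, $\{1,5\}$, $\{2,5\}$ and $\{1,2,5\}$, in
increasing order. On these,
$$
C=\begin{pmatrix}6&5&5&5&5\\5&4&4&3&3\\5&4&4&3&2\\
5&3&3&2&1\\5&3&2&1&0\end{pmatrix}.
$$
\end{example}

\section{Descendants}
In this section we attach every word to a unique parent.

\subsection{Two codes for a word}
\begin{definition}[profile]
The profile of $\bs\in\Sch^r$ is the collection of numbers
$N_k(j)=\#\{c:\sigma_c(j)=k\}$, for $k=0,1,2$ and $j\in\Z$.
\end{definition}

\begin{definition}[codes]
For a gap $j$, let $F_j$ be the set of positions $c$ such that
$\sigma_c$ is free at $j$. We read the letters $\sigma_c(j)$,
$c\in F_j$, in two orders.
\begin{enumerate}
\item The word $u_j(\bs)$ lists them by increasing $c$.
\item The word $u^*_j(\bs)$ lists them by the lexicographic order of the
restrictions of the $\sigma_c$ to the gaps before $j$. Ties are broken
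by increasing $c$.
\end{enumerate}
\end{definition}
By Lemma~\ref{Lbuild}, there are $r-N_0(j-m)$ positions forced to take
the value $2$ at $j$, and $r-N_2(j+n)$ other positions forced to take
the value $0$. The remaining positions form $F_j$. We draw two
conclusions:
\begin{description}
\item[P1] The profile before $j$ determines $|F_j|$.
\item[P2] Given the profile before $j$, the profile at $j$ and the
multiset of letters of $u_j$ determine each other.
\end{description}

\subsection{Sectors}
\begin{lemma}\label{Lphi}
There is a unique map $\phi:\Sch^r\to\Sch^r$ such that
$u_j^*(\phi(\bs))=u_j(\bs)$ for all $j\in G$. It is a bijection, it
preserves profiles, and it fixes every parent.
\end{lemma}
We construct $\bt=\phi(\bs)$ one gap at a time. Suppose that $\bt$ is
known before $j$, and has the same profile as $\bs$ there. Then the free
positions of $\bt$ at $j$ are known, and so is the order in which
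$u_j^*$ reads them. By P1, their number is the length of $u_j(\bs)$. We
must write the letters of $u_j(\bs)$ into these positions in that order,
and give the other positions their forced values. Lemma~\ref{Lbuild}
permits this choice. By P2, the two profiles now agree at $j$ as well.

The same construction, with the two codes exchanged, gives the inverse
map. For a parent the restrictions increase weakly with $c$, so its two
codes coincide and it is fixed. This proves the lemma.

\begin{definition}[descendant]
A word $\bs$ is a descendant of $\bp(d)$ if $\phi(\bs)$ is a
rearrangement of $\bp(d)$. The descendants of $\bp(d)$ form the sector
of $d$.
\end{definition}
The sectors partition $\Sch^r$, and each contains exactly one parent.
All words in a sector have the same profile, and hence carry the same
powers of $s$ and $a$.

\section{Proof of Gaussians}
We now show that the energy on a sector is distributed as a Gaussian
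multinomial.

\subsection{The interaction of two diagrams}
Let $\iota(\tau,\sigma)$ be the number of gaps $j$ at which $\tau$ and
$\sigma$ are both free and $\tau(j)>\sigma(j)$. Let $\mu(\tau,\sigma)$
be the number of gaps at which both equal $1$.

\begin{lemma}\label{Lpair}
For all $\sigma,\tau\in\Sch$,
$$
\sum_{j\in E(\sigma)}\big(h_\tau(j)-h_\tau(j-1)\big)
=\iota(\tau,\sigma)+\mu(\tau,\sigma).
$$
\end{lemma}
To see this, let $\chi$ be the indicator function of $\tau>0$, and
$\psi$ that of $\sigma=2$. Put
$$
X(j)=\chi(j)-\chi(j-m),\qquad Y(j)=\psi(j+n)-\psi(j).
$$
By S2, both take only the values $0$ and $1$. We evaluate
$\sum_{j\in\Z}X(j)Y(j)$ in two ways.

First, $X$ vanishes for $j<0$ and $Y$ vanishes on $\Gamma$, so only gaps
contribute. At a gap, $X(j)=1$ exactly when $\tau$ is free and
$\tau(j)>0$. Likewise, $Y(j)=1$ exactly when $\sigma$ is free and
$\sigma(j)<2$. The sum thus counts the gaps at which both are free and
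$(\tau(j),\sigma(j))$ is one of $(1,0)$, $(2,0)$, $(2,1)$, $(1,1)$. A
diagram is always free where it equals $1$. So the count is
$\iota(\tau,\sigma)+\mu(\tau,\sigma)$.

Second, $X$ has finite support and
$Y(j)=(1-\psi(j))-(1-\psi(j+n))$. Summation by parts turns the sum into
$$
\sum_{j\in\Z}(1-\psi(j))\big(X(j)-X(j-n)\big).
$$
By (\ref{dh}), the second factor is $h_\tau(j)-h_\tau(j-1)$, which
vanishes for $j<0$. For $j\ge0$, the first factor is the indicator
function of $E(\sigma)$. The lemma follows.

\subsection{Energy and inversions}
Put $H(j)=\sum_ch_{\sigma_c}(j)$. By (\ref{dh}), this function depends
only on the profile $N$ of $\bs$. We have
$$
\lambda(j,c)=H(j-1)+
\sum_{c'<c}\big(h_{\sigma_{c'}}(j)-h_{\sigma_{c'}}(j-1)\big).
$$
Sum over $c$ and $j\in E(\sigma_c)$, and apply Lemma~\ref{Lpair} to each
pair $c'<c$. Since
$\sum_{c'<c}\iota(\sigma_{c'},\sigma_c)=\sum_j\inv u_j(\bs)$, we obtain
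\begin{equation}
\En(\bs)=\varepsilon(N)+\sum_{j\in G}\inv u_j(\bs),
\label{split}
\end{equation}
where
$$
\varepsilon(N)=\sum_{j\in G}
\left(\big(N_0(j)+N_1(j)\big)H(j-1)+\binom{N_1(j)}2\right).
$$

\subsection{The sum over a sector}
\begin{lemma}\label{Lsector}
If $\bs$ is a descendant of $\bp$, then
$\En(\bs)=\En(\bp)+\inv\phi(\bs)$, where the inversions are taken with
respect to the order on $\Sch$.
\end{lemma}
Put $\bt=\phi(\bs)$. We count the inversions that a pair of positions
$c<c'$ produces in the words $u_j^*(\bt)$. There are none if
$\tau_c=\tau_{c'}$. Otherwise, let $\rho<\rho'$ be these two diagrams in
increasing order, and let $j_0$ be the first gap at which they differ.
\begin{enumerate}
\item Before $j_0$ the two letters are equal, so there is no inversion.
\item At $j_0$ both diagrams are free, by Lemma~\ref{Lbuild}. Their
restrictions agree, so $c$ is read before $c'$. There is an inversion
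exactly when $\tau_c>\tau_{c'}$.
\item After $j_0$, whenever both are free, $\rho$ is read before
$\rho'$. This gives $\iota(\rho,\rho')$ inversions in all, since no gap
up to and including $j_0$ contributes to $\iota(\rho,\rho')$.
\end{enumerate}
Now $\bp$ is the increasing rearrangement of $\bt$. Summing over all
pairs therefore gives
$$
\sum_j\inv u_j(\bs)=\sum_j\inv u_j^*(\bt)
=\inv\bt+\sum_j\inv u_j(\bp).
$$
The words $\bs$ and $\bp$ have the same profile, so the lemma follows
from (\ref{split}).

\subsection{Fermionic form for $R_r$}
The map $\phi$ takes the sector of $d$ bijectively onto the
rearrangements of $\bp(d)$. By Lemma~\ref{Lsector} and MacMahon's
theorem, the sum of $q^{\En}$ over that sector is
$q^{\En(\bp(d))}\Mult{r}{d}{q}$. Proposition~\ref{Pwords} and
Lemma~\ref{Lparent} now give the following.

\begin{proposition}\label{Pferm}
$$
R_r(q,s,a)=\sum_{d\in\N^{\Sch},\ |d|=r}q^{\frac12d^tCd}\Mult{r}{d}{q}
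\prod_{\sigma\in\Sch}
\Big(s^{\alpha(\sigma)}\big(aq^{-1/2}\big)^{\mu(\sigma)}\Big)^{d_\sigma}.
$$
\end{proposition}

\section{Characters and lattice paths}
In this section $a=0$ and $s=1$, so only the diagrams in $\Dy$ occur.
For $\sigma,\tau\in\Dy$ put
\begin{equation}
B_{\sigma\tau}=2\delta-1-C_{\sigma\tau}\quad(\sigma\ne\tau),\qquad
B_{\sigma\sigma}=2\delta-C_{\sigma\sigma}.
\label{Bdef}
\end{equation}

\subsection{Cylindric partitions}
Call a cofinite subset of $\N$ {\em stable} if it is closed under adding
$m$ and $n$. Define
$$
Z_r=\sum_{\Delta_1\supseteq\cdots\supseteq\Delta_r}
q^{\sum_i|\N\setminus\Delta_i|},
$$
where the sum is over chains of stable sets. The sets
$\N\setminus\Delta_i$ are the level sets of a cylindric partition of
rank $m$, level $n$ and balanced profile. Thus $Z_r$ counts these
partitions with entries at most $r$.

Let $U(k)$ be $1$ for $0\le k<m$, and $0$ otherwise, minus $1$ for
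$n\le k<m+n$. For a function $N$ on $G$, put
$\Phi(N)=\sum_{i,j\in G}U(j-i)N(i)N(j)$. The sum below is due to Huang,
Jiang and Oblomkov \cite{HJO}. In our notation, its evaluation reads as
follows.

\begin{theorem}[Huang--Lau--Ono {\cite[Theorem 1.1]{HLO}}]\label{THLO}
$$
Z_r=\sum_N\frac{q^{\Phi(N)}}{(q)_{r-N(f)}}\prod_{j\in G}
\frac{(q)_{N(j)-N(j-m-n)}}{(q)_{N(j)-N(j-m)}\,(q)_{N(j)-N(j-n)}}.
$$
The sum is over the maps $N:G\to\{0,\ldots,r\}$ which increase weakly
under adding $m$ or $n$, extended by zero to the negative integers.
\end{theorem}

\begin{proposition}\label{Pcyl}
We have
$$
Z_r=\sum_{d\in\N^{\Dy},\ |d|=r}
\frac{q^{\frac12d^tBd}}{\prod_\sigma(q)_{d_\sigma}},
$$
and $B_{o\tau}=0$ for every $\tau\in\Dy$.
\end{proposition}
For the proof we sum $R_r$ by profiles instead of sectors. Write
$N=N_2$, so that $N=r$ on $\Gamma$. By Lemma~\ref{Lbuild}, P1 and P2,
the words with profile $N$ correspond to independent choices of the
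$u_j$. Here $u_j$ has $N(j)-N(j-m)$ twos and $N(j+n)-N(j)$ zeros. So
(\ref{split}) gives
$$
R_r(q,1,0)=\sum_Nq^{\varepsilon(N)}\,\Pi_N(q),
$$
where
$$
\Pi_N(q)=\prod_{j\in G}
\frac{(q)_{N(j+n)-N(j-m)}}{(q)_{N(j)-N(j-m)}\,(q)_{N(j+n)-N(j)}}.
$$

We first rewrite $\Pi_N$. With $i=j+n$, two of its three factors form
the quotient $(q)_{N(i)-N(i-m-n)}/(q)_{N(i)-N(i-n)}$. This quotient is
$1$ when $i<n$. We may therefore let $i$ run over $G$ together with
$0,m,\ldots,(n-1)m$. The product over the latter values telescopes to
$(q)_r/(q)_{r-N(f)}$. Thus Theorem~\ref{THLO} states that
$(q)_rZ_r=\sum_Nq^{\Phi(N)}\Pi_N(q)$.

The polynomial $\Pi_N$ is palindromic. Its degree is the sum over $j$ of
the number of twos in $u_j$ times the number of zeros, which is
$\sum_{c,c'}\iota(\sigma_{c'},\sigma_c)$. By Lemma~\ref{Lpair}, this
equals $\sum_{j\in G}(r-N(j))(H(j)-H(j-1))$. Hence
\begin{equation}
R_r(q^{-1},1,0)=\sum_Nq^{-\sum_{j\in G}(r-N(j))H(j)}\,\Pi_N(q).
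\label{inverted}
\end{equation}

For any diagram, $h_\sigma(j)=\sum_iU(j-i)\chi(i)$. By (\ref{ho}), it
follows that $H(j)=r+\sum_{i\in G}U(j-i)N(i)$ for $0\le j\le f$. For
$i\ge0$, the symmetry $j\mapsto f-j$ gives
\begin{equation}
\sum_{j\in G}U(j-i)=\sum_{k\in\Gamma}U(f-i-k)=h_o(f-i).
\label{sumU}
\end{equation}
This is $1$ for $i\le f$, and $0$ for $i>f$. Consequently the exponent
in (\ref{inverted}) is $\Phi(N)-\delta r^2$, and
$$
(q)_rZ_r=q^{\delta r^2}R_r(q^{-1},1,0).
$$
Insert Proposition~\ref{Pferm}, and use
$\Mult{r}{d}{1/q}=q^{-(r^2-\sum d_\sigma^2)/2}\Mult{r}{d}{q}$. This
gives the first claim.

For the second claim, let $\Lambda$ be the set of gaps at which
$\tau=2$. By (\ref{ho}) and (\ref{sumU}), the first sum in (\ref{Cdef})
for $C_{o\tau}$ is $\delta+|\Lambda\setminus\{f\}|$. The second sum is
$\delta-|\Lambda|$. If $i\in\Lambda$, then $f-i\in\Gamma$, and so
$f\in\Lambda$. Hence $C_{o\tau}=2\delta-1$ for $\tau\ne o$, while
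$C_{oo}=2\delta$. This completes the proof.

\subsection{Paths under a line}
Consider paths from $(0,0)$ to $(km,kn)$, with unit steps east and
north, which never rise above the line joining these points. Let
$Y(x)$ be the sum of $x^kq^{\rm area}$ over all such paths and all
$k\ge0$. The area is the number of whole unit squares between the path
and the line. The next lemma is a standard transfer matrix argument.

\begin{lemma}\label{Lpaths}
$Y(x)=D(qx)/D(x)$, where
$D(x)=\sum_{r\ge0}(-x)^rq^{(m+n)\binom r2}Z_r$.
\end{lemma}
Give the point $(\xi,\eta)$ the level $n\xi-m\eta$. Levels identify the
lattice points of the cylinder $\mathbb R^2/\Z(m,n)$ with $\Z$. A path
becomes a closed walk on $\N$, starting at $0$, with steps $+n$ and
$-m$. Give a step from level $\ell$ the weight $zq^{\ell/(m+n)}$, and
put $x=z^{m+n}q^{(m+n-1)/2}$. The path of area zero visits each of
$0,\ldots,m+n-1$ once per period, and every added square raises one
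level by $m+n$. So a path has weight $x^kq^{\rm area}$.

Let $W$ be the matrix of step weights, and let $W'$ be obtained by
deleting level $0$. Cramer's rule gives $Y=\det(1-W')/\det(1-W)$. Each
determinant is a sum over finite sets of disjoint simple cycles, with a
factor $-1$ for each cycle, and converges as a formal series.

A simple cycle is an embedded loop on the cylinder, so it winds once.
The levels of the points on it, or on its side of higher levels, form a
stable set $\Delta$. Every stable set arises from exactly one cycle,
whose vertex set is $\Delta\setminus(\Delta+m+n)$ and whose weight is
$xq^{|\N\setminus\Delta|}$. A set of $r$ disjoint cycles corresponds to
a sequence with $\Delta_{i+1}\subseteq\Delta_i+m+n$. Shifting $\Delta_i$
down by $(i-1)(m+n)$ shows that $\det(1-W)=D(x)$. Raising all levels by
one replaces $x$ by $qx$, so $\det(1-W')=D(qx)$. This proves the lemma.

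\begin{remark}\label{Rnonneg}
For $\sigma\le\tau$ in $\Dy$ we have $C_{\sigma\tau}\le mn$. To see
this, let $i$ run over the least elements of the support of $\tau$ in
the $n$ classes modulo $n$. Let $i'$ run over those of $\sigma$ in the
$m$ classes modulo $m$. The first sum in (\ref{Cdef}) counts the
elements of $E(\sigma)$ in the intervals $[i+1,i+m]$, and hence the
pairs with $i'>i+m$. By the symmetry of $h_\sigma$ in $m$ and $n$, the
second counts the pairs with $i\ge i'+n$. These two sets of pairs are
disjoint. It follows that $B_{\sigma\tau}+m+n\ge0$.
\end{remark}

\section{Summary and discussion}
We have divided the words that compute the coloured homology of a torus
knot into sectors, and summed each sector. Substituting (\ref{dict})
into Proposition~\ref{Pferm} gives our main result.

\begin{theorem}\label{Tmain}
Let $m,n\ge2$ be coprime, and let $C$ be the matrix of nonnegative
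integers in Definition~\ref{DC}. For $\sigma\in\Sch$ put
$$
a_\sigma=2\delta+2\mu(\sigma),\qquad t_\sigma=C_{\sigma\sigma},\qquad
q_\sigma=t_\sigma+2\alpha(\sigma)-\mu(\sigma)-2\delta .
$$
Then $\sum_\sigma A^{a_\sigma}Q^{q_\sigma}T^{t_\sigma}$ is the
Poincar\'e polynomial of the reduced HOMFLY-PT homology of $T(m,n)$. For
every $r\ge0$, the reduced $S^r$-coloured Poincar\'e polynomial is
\begin{equation}
P_r(A,Q,T)=\sum_{d\in\N^{\Sch},\ |d|=r}(QT)^{d^tCd}\Mult{r}{d}{Q^2T^2}
\prod_{\sigma\in\Sch}
\big(A^{a_\sigma}Q^{q_\sigma-t_\sigma}\big)^{d_\sigma}.
\label{main}
\end{equation}
In particular, setting $T=-1$, the conjecture (\ref{conj}) holds for
$T(m,n)$.
\end{theorem}
The first assertion is the case $r=1$ of (\ref{main}).

The quiver is as small as possible, even for the weak form of the
conjecture. By (\ref{diag}), $t_\sigma\equiv\mu(\sigma)\pmod2$, so the
sign of a term of $P_1(A,Q)$ is fixed by its degree in $A$. There is
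therefore no cancellation in colour one, and any sum of the shape
(\ref{conj}) needs at least $|\Sch|$ vertices.

Proposition~\ref{Pcyl} and Lemma~\ref{Lpaths} give the formula proposed
in \cite{PSS}, for every rational slope.

\begin{corollary}\label{Cpaths}
The area generating function of lattice paths under the line of slope
$n/m$ is $Y(x)=D(qx)/D(x)$, where
$$
D(x)=\sum_{d\in\N^{\Dy}}
\frac{(-x)^{|d|}\,q^{(m+n)\binom{|d|}2+\frac12d^tBd}}
{\prod_\sigma(q)_{d_\sigma}} .
$$
\end{corollary}
The quiver here has $\binom{m+n}{m}/(m+n)$ vertices. Its adjacency
matrix has the entries $B_{\sigma\tau}+m+n$, which are nonnegative by
Remark~\ref{Rnonneg}.

Finally, let $r\to\infty$. Write $\|k\|$ for the distance from $k$ to
the nearest multiple of $m+n$. For the balanced profile, Borodin's
product formula \cite{Borodin} states that $(q)_\infty Z_\infty$ is the
right-hand side of (\ref{RR}) below. This product is a character of the
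algebra $W_m$ in the minimal model $(m,m+n)$ \cite{FW}.

\begin{corollary}\label{CRR}
With $B$ given by (\ref{Cdef}) and (\ref{Bdef}),
\begin{equation}
\sum_{d\in\N^{\Dy\setminus\{o\}}}
\frac{q^{\frac12d^tBd}}{\prod_\sigma(q)_{d_\sigma}}
=\prod_{\substack{k\ge1\\ (m+n)\,\nmid\,k}}
(1-q^k)^{1-\min(m,\,n,\,\|km\|)} .
\label{RR}
\end{equation}
\end{corollary}
Indeed, $B_{o\tau}=0$, so the variable $d_o$ enters
Proposition~\ref{Pcyl} only through $1/(q)_{d_o}$. All terms have
nonnegative coefficients, and $Z_r$ increases coefficientwise to
$Z_\infty$. Hence only finitely many $d\in\N^{\Dy\setminus\{o\}}$
contribute to each power of $q$. In the limit, $1/(q)_{d_o}$ becomes
$1/(q)_\infty$, which gives (\ref{RR}).

For $(m,n)=(2,3)$, equation (\ref{RR}) is the first Rogers--Ramanujan
identity. For $(3,4)$, Example~\ref{ex34} gives
$$
B=\begin{pmatrix}2&1&2&2\\1&2&2&3\\2&2&4&4\\2&3&4&6\end{pmatrix}
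$$
on the nonempty diagrams, and the product has modulus $7$. Fourfold sums
for this modulus were found in \cite{FFW}. Sum sides containing Gaussian
polynomials are given for $m=3$ in \cite{Warnaar}, and for all $m$ in
\cite{HLO}. The evaluation in Corollary~\ref{CRR} rests on \cite{HLO};
what is new is the form of the sum. Likewise, at $a=0$ our sum over
profiles is essentially the sum of \cite{HJO}. Theorem~\ref{Tmain} is
independent of both papers.

\medskip

We close with the scope of (\ref{main}). It concerns the triply graded
homology of \cite{HM}, in which the Gaussian multinomials have base
$Q^2T^2$. Coloured homology is conjectured to carry a second homological
grading \cite{GGS}. The refinement written in \cite{EKL}, with base
$Q^2$, is the one expected for that grading. Theorem~\ref{Tmain}
supplies a candidate for it, but we make no claim about that conjectural
homology.

The proof used the shape of the torus knot in two places: to list the
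gaps in Lemma~\ref{Lbuild}, and to discard the boundary terms in
Lemma~\ref{Lpair}. It would be of interest to know for which other
initial words in (\ref{rec}) these two steps remain valid.

\end{document}
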